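\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pd}{\operatorname{pd}}

\begin{document}

\title{Four Walks Suffice: Prefix Spencer and Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
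\maketitle

\begin{abstract}
Cai, Chen, Shu, Wang and Zou proved two theorems about matrices $\bA\in[-1,1]^{m\times n}$ with $n\ge m$, using two algorithmic forms of the partial coloring method. We give short, self-contained proofs of both.
\begin{enumerate}
\item One can efficiently color $\Omega(n)$ columns with prefix discrepancy $O(\sqrt m)$, and all columns with prefix discrepancy $O(\sqrt m\log\frac{4n}{m})$. We obtain both bounds by adding up four Metropolis walks in a cube. This simplifies the coupled walks of Aden-Ali and of Altschuler and Tikhomirov. The analysis consists of a greedy coupling, one trigonometric identity and Chebyshev's inequality.
\item One can efficiently sample a coloring with discrepancy $O(\sqrt m)$ and min-entropy $\Omega(n)$. We reduce this to finding a single good coloring, by grouping the columns into blocks with random signs.
\end{enumerate}
\end{abstract}

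\section{Introduction}

The partial coloring method of Beck \cite{Beck81} builds a coloring in rounds, each of which fixes a constant fraction of the remaining signs. Spencer \cite{Spe85} used it to show that every $\bA\in[-1,1]^{m\times n}$ has a coloring $\bx\in\{\pm1\}^n$ with discrepancy $\|\bA\bx\|_\infty=O(\sqrt m)$. He later conjectured \cite{Spe86} that the same bound is attainable for the \emph{prefix discrepancy}
\[
\pd(\bA,\bx):=\max_{t\le n}\Big\|\sum_{i\le t}\bx(i)\,\bA(\cdot,i)\Big\|_\infty ,
\]
where $\bA(\cdot,i)$ is the $i$th column of $\bA$.

Cai, Chen, Shu, Wang and Zou \cite{CCSWZ} proved the conjectured bound for partial colorings, and deduced a bound for full colorings. Their proof combines a small-ball estimate for Gaussian processes, the Gaussian correlation inequality, Rothvoss's projection theorem \cite{Rot17} and a recursion in two phases. They also showed how to sample colorings of discrepancy $O(\sqrt m)$ with large min-entropy, using leverage scores, martingale concentration and multiplicative weights. In this work we prove both results without any of these tools.

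\subsection{Our Results}

The first result is the main theorem of \cite{CCSWZ} (Theorem~1.1 there), with explicit constants.

\begin{theorem}\label{thm:prefix}
Given $\bA\in[-1,1]^{m\times n}$ with $n\ge m$, a randomized algorithm finds in expected time $O(mn)$
\begin{enumerate}
\item a partial coloring $\bx\in\{0,\pm1\}^n$ with $\pd(\bA,\bx)\le63\sqrt m$ and at least $(1-\frac1{2m})n\ge\frac n2$ entries in $\{\pm1\}$;
\item a full coloring $\bx\in\{\pm1\}^n$ with
$\pd(\bA,\bx)\le63\sqrt m\,(1+\log_{2m}n)\le63\sqrt m\,\log_2\frac{4n}{m}$.
\end{enumerate}
\end{theorem}

In \cite{CCSWZ} the partial coloring is produced by Rothvoss's projection. We obtain the same guarantees from a different algorithm and make no claim about that one. Corollary~\ref{cor:prefix} also recovers their version with an arbitrary starting point.

The second result contains their sampling theorem (Theorems~1.2 and~5.1 there).

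\begin{theorem}\label{thm:sampling}
Given $\bA\in[-1,1]^{m\times n}$ and an integer $b\ge1$, a randomized algorithm outputs in expected polynomial time a coloring $\bx\in\{\pm1\}^n$ such that
\begin{enumerate}
\item $\|\bA\bx\|_\infty\le128\,b\sqrt m$ always holds;
\item $\Pr[\bx=\be]\le2\cdot2^{-(1-1/b)n}$ for every $\be\in\{\pm1\}^n$.
\end{enumerate}
\end{theorem}

Since $2^{6/7}>1.8>1.9^{0.9}$, the choice $b=7$ gives their bound $O(1.9^{-0.9n})$.

\subsection{Related Works}

\paragraph{Prefix discrepancy.}
B\'ar\'any and Grinberg \cite{BG81} proved the bound $2m$. Banaszczyk \cite{Ban12} proved $O(\sqrt{m\log n})$, which Bansal and Garg \cite{BG17} made algorithmic. Spencer \cite{Spe86} settled the case $n=m$.

\paragraph{Stationary walks.}
The framework of our first proof comes from online discrepancy. Liu, Sah and Sawhney \cite{LSS22} produced partial colorings from a walk with a stationary Gaussian law. Smirnov and Vershynin \cite{SV26} confined a Metropolis walk to a cube by discarding a small constant fraction of its steps, which already gives $\Omega(n)$ signs with prefix discrepancy $O(\sqrt m)$. A cosine density is a familiar choice in that setting, since $\cos^2$ minimizes Fisher information on an interval. The idea of coupling several walks so that their steps add up to a sign is due to Aden-Ali \cite{AA26}, who used three Gaussian walks.

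The closest work is that of Altschuler and Tikhomirov \cite{AT26}, who applied this coupling to walks in a cube. For fixed $\eta>0$ they obtain full colorings with prefix discrepancy $O(\sqrt m)$ whenever $n\le\exp(c_\eta m/\log^{2+\eta}(em))$; see Hmadi \cite{Hma26} for a refinement. We borrow from them the use of the product $f(\bw+\bv)f(\bw-\bv)$ to show that a walk is likely to move. The shortest earlier route that we know to the bounds of \cite{CCSWZ} takes the partial coloring from \cite{SV26}, the full coloring for moderate $n$ from \cite{AT26}, and the full coloring for large $n$ from \cite{AA26}.

\paragraph{Sampling.}
The appendices of \cite{CCSWZ} describe a weaker sampler, based on \cite{KMV05}, that flips the signs of a random set of columns and has large Shannon entropy. Our block argument also flips sets of columns. We know no reference for it, but it is elementary enough that it may be folklore.

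\subsection{Discussion}

Our proof of Theorem~\ref{thm:prefix} simplifies the route above in three ways.
\begin{enumerate}
\item The coupling of \cite{AA26} requires each of its three walks to move with probability at least $1/3$. When this fails, the algorithm of \cite{AT26} loses its guarantee. With four walks, a one-pass greedy coupling needs no such hypothesis, and a bad step only leaves one column uncolored.
\item A failure probability of $O(1/m)$ per step is therefore enough for every $n$. The doubly exponential density, Taylor estimates and truncated exponential moments of \cite[Sections~3 and~4]{AT26} are replaced by the density $\cos^4$ and a variance computation.
\item One algorithm gives both parts of the theorem for all $n$.
\end{enumerate}
The price is that our bound for full colorings is weaker than that of \cite{AT26} when $n$ is superpolynomial in $m$. We do not resolve Spencer's conjecture.

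\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the ideas. Sections~\ref{sec:prefix} and~\ref{sec:sampling} prove Theorems~\ref{thm:prefix} and~\ref{thm:sampling}, without appeal to any result from discrepancy theory. Section~\ref{sec:other} carries the sampler over to two other settings.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\bx(i)$ for an entry of $\bx$, and $\bA(\cdot,S)$ for the submatrix of the columns in $S$, kept in their original order. The map $\bx\mapsto\pd(\bA,\bx)$ is a seminorm, and it equals $\pd(\bA(\cdot,S),\bx(S))$ when $\bx$ is supported on $S$. As in \cite{CCSWZ}, algorithms compute with real numbers. Evaluating a cosine or drawing a uniform number counts as one operation.

\paragraph{Metropolis steps.}
Let $f$ be the probability density on $\R^m$ given by
\[
f(\bw)=\prod_{j=1}^m\frac{8}{3\pi}\cos^4\bw(j)\qquad\text{on }Q:=\Big(-\frac\pi2,\frac\pi2\Big)^m,
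\]
and by $f=0$ outside $Q$. It can be sampled coordinatewise by rejection in expected time $O(m)$. For $\bw\in Q$, $\bv\in\R^m$ and $s\in\{\pm1\}$, put
\[
p_{\bv}(\bw,s):=\frac14\min\Big\{1,\frac{f(\bw+s\bv)}{f(\bw)}\Big\}.
\]

\begin{claim}\label{clm:stationary}
Fix $\bv$. Let $\bw$ have density $f$, and let $\delta\in\{0,\pm1\}$ satisfy $\Pr[\delta=s\mid\bw]=p_{\bv}(\bw,s)$ for $s=\pm1$. Then $\bw+\delta\bv$ has density $f$. In particular, it lies in $Q$.
\end{claim}

\begin{proof}
The mass that moves from a point $\by$ to $\by+s\bv$ has density $\frac14\min\{f(\by),f(\by+s\bv)\}$. So does the mass that moves from $\by+s\bv$ to $\by$.
\end{proof}

\section{Overview}\label{sec:overview}

\paragraph{Prefix discrepancy.}
Suppose a point walks inside a cube of side $O(\sqrt m)$, and at time $t$ either rests or moves by $\pm\bA(\cdot,t)$. Its steps form a partial coloring whose prefix sums are differences of two points of the cube. A single Metropolis walk rests too often to color almost everything, so we run four and let the color be the sum of their steps.

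Claim~\ref{clm:stationary} concerns one walk at a time, so we may correlate the four steps as we like. We arrange that either one walk moves, or three move and two of these moves cancel. This is possible as soon as the eight move probabilities sum to at least $1$. For that it suffices that $f(\bw+\bv)f(\bw-\bv)\ge f(\bw)^2/4$ at each of the four points. First-order terms cancel in this product. What remains is controlled by a sum of $m$ independent variables, and the fourth power of the cosine gives them finite variance.

\paragraph{Sampling.}
We draw all signs at random and then allow a discrepancy algorithm to flip only whole blocks of $b$ columns. This costs a factor $b$ in discrepancy and at most one bit of randomness per block.

\section{Prefix Spencer Problem}\label{sec:prefix}

Theorem~\ref{thm:prefix} follows from the next two statements.

\begin{theorem}\label{thm:walk}
For any $m,n\ge1$ and $\bA\in[-1,1]^{m\times n}$, Algorithm~\ref{alg:walk} returns $\bx\in\{0,\pm1\}^n$ such that
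\begin{enumerate}
\item $\pd(\bA,\bx)\le63\sqrt m$ always holds;
\item $\Pr[\bx(t)=0]\le\frac1{4m}$ for every $t\in[n]$.
\end{enumerate}
Repeating it gives such an $\bx$ with at most $\frac n{2m}$ zeros in expected time $O(mn)$. More than $r$ runs are needed with probability at most $2^{-r}$.
\end{theorem}

\begin{corollary}\label{cor:prefix}
For any $\bA\in[-1,1]^{m\times n}$, one can find in expected time $O(mn)$
\begin{enumerate}
\item a coloring $\bx\in\{\pm1\}^n$ with $\pd(\bA,\bx)\le63\sqrt m\,(1+\log_{2m}n)$, which is at most $63\sqrt m\,\log_2\frac{4n}m$ when $n\ge m$;
\item given $\bx\in[-1,1]^n$, a point $\bx'\in[-1,1]^n$ with $\pd(\bA,\bx'-\bx)\le63\sqrt m$ and at least $n/4$ entries in $\{\pm1\}$.
\end{enumerate}
\end{corollary}

\begin{algorithm}[ht]
\caption{Partial coloring by four walks}\label{alg:walk}
\begin{algorithmic}[1]
\State Draw $\bw_1,\dots,\bw_4$ from the density $f$.
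\For{$t=1,\dots,n$}
\State $\bv\gets\bA(\cdot,t)/(5\sqrt m)$.
\State Draw $\bd\in\{0,\pm1\}^4$ by Lemma~\ref{lem:coupling}, with $p(k,s)=p_{\bv}(\bw_k,s)$.
\State $\bw_k\gets\bw_k+\bd(k)\,\bv$ for each $k\in[4]$.
\State $\bx(t)\gets\bd(1)+\bd(2)+\bd(3)+\bd(4)$.
\EndFor
\State \Return $\bx$.
\end{algorithmic}
\end{algorithm}

The analysis rests on two lemmas, proved in Sections~\ref{sec:coupling} and~\ref{sec:density}.

\begin{lemma}\label{lem:coupling}
Let $p(k,s)\in[0,\frac14]$ for $k\in[4]$ and $s\in\{\pm1\}$, and let $P$ be the sum of these eight numbers. In constant time one can draw $\bd\in\{0,\pm1\}^4$ such that $\Pr[\bd(k)=s]=p(k,s)$ for all $k,s$, and $\sum_k\bd(k)\in\{0,\pm1\}$. If $P\ge1$, then $\sum_k\bd(k)$ is never zero.
\end{lemma}

\begin{lemma}\label{lem:density}
Let $\|\bv\|_\infty\le\frac1{5\sqrt m}$ and let $\bw$ have density $f$. Then $p_{\bv}(\bw,1)+p_{\bv}(\bw,-1)\ge\frac14$ with probability at least $1-\frac1{16m}$.
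\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Let $\bw_k^t$ be the position of walk $k$ after step $t$. Given the entire past, walk $k$ moves with probabilities that depend only on its own position and the fixed vector $\bv$. By Claim~\ref{clm:stationary} and induction, every $\bw_k^t$ has density $f$ and lies in $Q$. Hence
\[
\Big\|\sum_{i\le t}\bx(i)\bA(\cdot,i)\Big\|_\infty
=5\sqrt m\,\Big\|\sum_{k=1}^4(\bw_k^t-\bw_k^0)\Big\|_\infty
\le20\pi\sqrt m<63\sqrt m .
\]
By Lemma~\ref{lem:density} and a union bound over the four walks, $P\ge1$ at step $t$ with probability at least $1-\frac1{4m}$. In that case $\bx(t)\ne0$ by Lemma~\ref{lem:coupling}.

By Markov's inequality, a run leaves more than $\frac n{2m}$ zeros with probability at most $\frac12$. Each step takes time $O(m)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coupling}}\label{sec:coupling}

Call a pair $(k,s)$ a \emph{move}, with index $k$ and sign $s$. A \emph{triple} is a set of three moves with distinct indices whose signs are not all equal. Its signs sum to $\pm1$. We construct a probability distribution on singletons, triples and the empty set under which each move $(k,s)$ is covered with probability $p(k,s)$, and which avoids the empty set if $P\ge1$. The lemma follows by drawing a set, putting $\bd(k)=s$ for its moves, and putting $\bd(k)=0$ elsewhere.

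Give each singleton $\{(k,s)\}$ the weight $p(k,s)$. If $P\le1$, give the empty set the weight $1-P$ and stop. Otherwise go through the $24$ triples once. For each, subtract an amount $\eta$ from its three singletons and give weight $\eta$ to the triple. This preserves the weight covering each move and lowers the total weight by $2\eta$. Take $\eta$ as large as possible while the weights stay nonnegative and their total stays at least $1$.

Suppose the total still exceeds $1$ at the end. Then the set $R$ of moves whose singletons have positive weight contains no triple. It follows that $R$ uses only one sign or at most two indices. (Otherwise take three moves of $R$ with distinct indices. If their signs agree, a move of $R$ with the opposite sign forms a triple with two of them.) So $R$ lies in a set $C$ of four moves, consisting of all moves with one sign or all moves with two given indices.

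Every triple meets $C$, because it contains both signs and misses only one index. Thus every set of positive weight meets $C$, and the total weight is at most $\sum_{(k,s)\in C}p(k,s)\le1$. This contradiction shows that the total is exactly $1$. \qed

\subsection{Proof of Lemma~\ref{lem:density}}\label{sec:density}

Let $Z=\sum_{j=1}^m\sec^2\bw(j)$. The integrals of $1$ and $\cos^2$ over $(-\frac\pi2,\frac\pi2)$ are $\pi$ and $\frac\pi2$, so $\E\sec^4\bw(j)=\frac83$ and $\E\sec^2\bw(j)=\frac43$. Thus $Z$ has mean $\frac{4m}3$ and variance $\frac{8m}9$, and Chebyshev's inequality gives
\[
\Pr[Z>6m]\le\frac{8m/9}{(14m/3)^2}=\frac2{49m}<\frac1{16m}.
\]
Assume $Z\le6m$. Then $\sum_j\bv(j)^2\sec^2\bw(j)\le\frac6{25}<\frac14$. In particular $|\bv(j)|<\cos\bw(j)\le\frac\pi2-|\bw(j)|$ for each $j$, so $\bw\pm\bv\in Q$. Put $\rho_\pm=f(\bw\pm\bv)/f(\bw)$. The identity $\cos(\alpha+\beta)\cos(\alpha-\beta)=\cos^2\alpha-\sin^2\beta$ gives
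\[
\rho_+\rho_-=\prod_{j=1}^m\Big(1-\frac{\sin^2\bv(j)}{\cos^2\bw(j)}\Big)^4
\ge\Big(1-\sum_{j=1}^m\bv(j)^2\sec^2\bw(j)\Big)^4
>\Big(\frac34\Big)^4>\frac14 .
\]
Hence $\rho_++\rho_-\ge2\sqrt{\rho_+\rho_-}>1$, and so $\min\{1,\rho_+\}+\min\{1,\rho_-\}\ge1$. \qed

\subsection{Proof of Corollary~\ref{cor:prefix}}

For the first part, apply Theorem~\ref{thm:walk} repeatedly, with fresh randomness, to the columns that are still uncolored. At most $n/(2m)^r$ columns remain after $r$ rounds. So there are at most $1+\log_{2m}n$ rounds, and each adds at most $63\sqrt m$ to the prefix discrepancy. The bounds on their expected running times form a geometric series. For $n\ge m$ we have $\log_{2m}n\le1+\log_2\frac nm$.

For the second part we rescale and flip, as in \cite{Rot17,CCSWZ}. Apply Theorem~\ref{thm:walk} to the columns $(1-|\bx(i)|)\bA(\cdot,i)$ to get $\bz$ with at least $n/2$ nonzero entries. After replacing $\bz$ by $-\bz$ if necessary, at least $n/4$ of these satisfy $\bz(i)\bx(i)\ge0$. Put $\bx'(i)=\bx(i)+(1-|\bx(i)|)\bz(i)$. Then $\bx'\in[-1,1]^n$, those $n/4$ entries are $\pm1$, and $\pd(\bA,\bx'-\bx)\le63\sqrt m$. \qed

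\section{Random Sampling in Spencer's Setting}\label{sec:sampling}

The sampler calls an algorithm for Spencer's theorem once. To keep the paper self-contained, we derive one from Theorem~\ref{thm:walk} in Section~\ref{sec:spencer}.

\begin{lemma}\label{lem:spencer}
For any $N$ and $\bB\in[-1,1]^{m\times N}$, one can find $\bs\in\{\pm1\}^N$ with $\|\bB\bs\|_\infty\le128\sqrt m$ in expected polynomial time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Split $[n]$ into $N=\lceil n/b\rceil$ blocks $I_1,\dots,I_N$ of size at most $b$. Draw $\br\in\{\pm1\}^n$ uniformly and define $\bB\in[-1,1]^{m\times N}$ by
\[
\bB(\cdot,q)=\frac1b\sum_{i\in I_q}\br(i)\bA(\cdot,i).
\]
Obtain $\bs$ from Lemma~\ref{lem:spencer}, and output $\bx(i)=\bs(q)\br(i)$ for $i\in I_q$. Then $\bA\bx=b\,\bB\bs$, which proves the first property. If $\bx=\be$, then $\br$ agrees with $\be$ or with $-\be$ on each block. Only $2^N$ values of $\br$ do so. Hence $\Pr[\bx=\be]\le2^{N-n}\le2\cdot2^{-(1-1/b)n}$.
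\end{proof}

The last step holds however $\bs$ is chosen. In particular, the deterministic algorithm of Levy, Ramadas and Rothvoss \cite{LRR17} for Spencer's theorem may be used in place of Theorem~\ref{thm:walk} below. This changes the constant $128$ and makes the running time polynomial in the worst case.

\subsection{Proof of Lemma~\ref{lem:spencer}}\label{sec:spencer}

This is the standard rounding argument of \cite{BF81,LSV86}. Start from $\by=\frac12\vec1\in[0,1]^N$. While more than $m$ entries of $\by$ are fractional, move along a nonzero vector of $\ker\bB$ supported on them until one more entry reaches $\{0,1\}$. Then round the at most $m$ fractional entries down to multiples of $2^{-K}$, where $K=\lceil\log_2m\rceil$. This changes each entry of $\bB\by$ by at most $1$.

For $j=K,\dots,1$, let $S$ be the set of $i$ for which $2^j\by(i)$ is odd. These entries are fractional, so $|S|\le m$. As $|S|/(2m)<1$, Theorem~\ref{thm:walk} gives $\bz\in\{\pm1\}^S$ with $\|\bB(\cdot,S)\bz\|_\infty\le63\sqrt m$. Add $2^{-j}\bz$ to $\by(S)$. All entries are now multiples of $2^{1-j}$ in $[0,1]$, and the integral ones have not moved.

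At the end $\bs=2\by-\vec1$ is a coloring, and $\|\bB\bs\|_\infty\le2(1+63\sqrt m)\le128\sqrt m$. \qed

\section{Random Sampling in Beck--Fiala's and Banaszczyk's Settings}\label{sec:other}

The same blocks give samplers for the two further settings of \cite[Section~6]{CCSWZ}, again with $\Pr[\bx=\be]\le2\cdot2^{-(1-1/b)n}$. Only the choice of $\bs$ changes.

\paragraph{Beck--Fiala's setting.}
For a matrix with entries in $[-1,1]$ and at most $D$ nonzero entries per column, the algorithm of \cite{BF81} finds a coloring of discrepancy at most $2D$. If $\bA$ has at most $d$ nonzero entries per column, then $\bB$ has at most $bd$. Hence $\|\bA\bx\|_\infty\le2b^2d$.

\paragraph{Banaszczyk's setting.}
For a matrix with $m$ rows and columns of Euclidean norm at most $1$, the Gram--Schmidt walk \cite{BDGL19} finds a coloring of discrepancy $O(\sqrt{\log2m})$ with probability at least $\frac12$. If $\bA$ is such a matrix, then so is $\bB$. Running that walk on $\bB$ until it succeeds gives $\|\bA\bx\|_\infty=O(b\sqrt{\log2m})$.

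\end{document}
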